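# Separating Words of Small Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separating words problem asks how many states a deterministic finite automaton needs to accept one of two given words of length $n$ and reject the other. The answer was recently shown to be superpolylogarithmic in general, whereas $O(d\log n)$ states suffice at Hamming distance $d$. The argument for Hamming distance fails under insertions and deletions, which displace whole segments. In this paper, it is shown that $O(d\log^2 n)$ states suffice at edit distance $d$, over every alphabet. For fixed $d\ge2$ this is optimal up to one factor of $\log n$. The automaton counts the occurrences of a short aperiodic pattern in one residue class, and its correctness follows from a bound on sign changes. A polylogarithmic bound is also obtained when a bounded number of arbitrarily long blocks of short period are inserted or deleted.

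## I. Introduction

A deterministic finite automaton (DFA) *separates* two words if it accepts exactly one of them. Let $\operatorname{sep}(x,y)$ be the least number of states of a DFA that separates $x$ and $y$, and let $\operatorname{sep}(n)$ be its maximum over distinct binary words of length at most $n$. The *edit distance* of two words is the least number of insertions, deletions and substitutions that turn one into the other.

Goralčík and Koubek [1] introduced $\operatorname{sep}(n)$, and their upper bound was improved by Robson [2] and Chase [3]. Recent work of Xu and Regan [4] and of Bathie [5] gives

$$e^{c\sqrt{\log n}}\le \operatorname{sep}(n)\le O(n^{1/4}\log^8 n)\tag{1}$$

for a constant $c>0$ and all large $n$. In view of the lower bound, it is natural to ask which pairs can still be separated with polylogarithmically many states.

For binary words at Hamming distance $d$, Demaine, Eisenstat, Shallit and Wilson [6] showed that a parity check

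$$\sum_{t\equiv r \ (\mathrm{mod}\ p)}x_t \bmod 2\tag{2}$$

succeeds for some $r$ and some prime $p=O(d\log n)$. See [7] for further special cases. The proof chooses a residue class that contains only one of the differing positions. After one deletion and one insertion, however, the words may differ almost everywhere. To our knowledge, no bound that exploits small edit distance has been recorded.

We work with a notion that also allows short blocks to be edited. Words $x$ and $y$ are *$(d,w)$-close*, where $d,w\ge1$, if

$$x=u_0\alpha_1u_1\cdots\alpha_du_d,\qquad y=u_0\beta_1u_1\cdots\beta_du_d,\tag{3}$$

where every $\alpha_i$ and $\beta_i$ has length at most $w$, and the shifts

$$s_i\triangleq\sum_{h\le i}(|\beta_h|-|\alpha_h|)$$

satisfy $|s_i|\le w$. Any of the factors may be empty. Words at edit distance at most $d$ are $(d,d)$-close. Throughout, $n\ge2$, the alphabet is any finite set, and implied constants are absolute. The main result is the following.

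**Theorem 1.** *If $x\ne y$ are $(d,w)$-close and have length at most $n$, then*

$$\operatorname{sep}(x,y)=O\big((w+d\log n)\log n\big).$$

*In particular, words at edit distance at most $d$ are separated with $O(d\log^2 n)$ states.*

A word $v$ *has period* $\pi\ge1$ if $v_i=v_{i+\pi}$ whenever both positions exist. Let $E_v(x)$ be the set of positions at which an occurrence of $v$ in $x$ ends, and let

$$M_j(v,x)\triangleq\sum_{t\in E_v(x)}t^j .$$

The automaton is derived from the fact that a few of these moments tell close words apart.

**Theorem 2.** *Let $x$ and $y$ be $(d,w)$-close words of equal length, and let $v$ have length $4w$ and no period smaller than $2w$. If $M_j(v,x)=M_j(v,y)$ for $0\le j\le7d+1$, then $E_v(x)=E_v(y)$.*

Applying Theorem 1 to the gaps between occurrences also handles unbounded shifts, such as those caused by lengthening a run or a short tandem repeat.

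**Theorem 3.** *Let $x\ne y$ have length at most $n$ and factor as in (3), where each $\alpha_i$ and $\beta_i$ has a period of at most $w$. No bound is assumed on their lengths or on the shifts. Then $\operatorname{sep}(x,y)=O(dw\log^3n)$.*

A well-known example shows how much room is left. Let $L=\operatorname{lcm}(1,\ldots,k)$. On at most $k$ states, the words $0^k$ and $0^{k+L}$ induce the same map. Hence no such DFA separates $0^k10^{k+L}$ from $0^{k+L}10^k$, which have length $e^{O(k)}$ and edit distance at most 2. For fixed $d\ge2$, the worst case therefore lies between $\Omega(\log n)$ and $O(\log^2n)$ states. Measured in bits of memory it is $\Theta(\log\log n)$, against $\Omega(\sqrt{\log n})$ for unrestricted pairs.

We do not remove the remaining factor of $\log n$, and we do not narrow (1). The Appendix shows that automata of the kind constructed here cannot remove that factor.

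The ingredients have the following origins. Higher-order checks on the indicator vector of a pattern were used by Sima, Raviv and Bruck [8] to correct two deletions. Sima and Bruck extended them to any number of deletions for sparse indicator vectors [9], and applied them to trace reconstruction at bounded edit distance [10]. For single-letter edits, Theorem 2 is essentially their lemma, and we prove it here in the form needed for blocks. The choice of an aperiodic pattern is due to Robson [2], and the passage from moments to automata is due to Chase [3]. Labelling occurrences by residues and treating the labels as a new word follows Bathie [5]. The contribution of this paper is the resulting state bounds, and the limitation in the Appendix.

Theorem 2 rests on a discrete form of Descartes' rule of signs. Write $[n]=\{1,\ldots,n\}$. A function $F:[n]\to\mathbb R$ has *at most $m$ sign changes* if $[n]$ splits into at most $m+1$ intervals, on each of which $F\ge0$ or $F\le0$.

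**Lemma 1.** *If $F$ has at most $m$ sign changes and $\sum_tF(t)t^j=0$ for $0\le j\le m$, then $F=0$.*

*Proof.* Assign to each interval a sign that agrees with $F$ on it. Place a simple root at the half-integer between any two adjacent intervals of opposite signs. This gives a polynomial $Q$ of degree at most $m$ with $Q(t)\ne0$ and $Q(t)F(t)\ge0$ on $[n]$. By assumption $\sum_tQ(t)F(t)=0$, so every term vanishes. ∎

The difference of the two indicator vectors may change sign at every displaced occurrence. The main point is that its partial sums do not.

**Lemma 2.** *Let $x,y,v$ be as in Theorem 2, and let $n=|x|$. Then*

$$F(t)\triangleq|E_v(x)\cap[t]|-|E_v(y)\cap[t]|$$

*has at most $7d$ sign changes on $[n]$.*

## II. Outline

Besides Theorem 2, the proof of Theorem 1 needs two lemmas. The first supplies a pattern on which the words disagree, and the second turns a differing moment into an automaton.

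**Lemma 3** ([2]). *Let $x\ne y$ have equal length, and suppose that they first differ at a position $e\ge2g$, where $g\ge1$. Then some word $v$ of length $2g$, with no period smaller than $g$, satisfies $E_v(x)\ne E_v(y)$.*

*Proof.* Consider the two factors of length $2g$ that end at position $e$. Suppose that the one in $x$ has period $\pi<g$ and the one in $y$ has period $\pi'<g$. The positions $e-\pi$, $e-\pi'$ and $e-\pi-\pi'$ lie inside these factors and precede $e$, so $x$ and $y$ agree there. Hence

$$x_e=x_{e-\pi}=x_{e-\pi-\pi'}=y_{e-\pi'}=y_e,$$

a contradiction. Thus one of the two factors has no period smaller than $g$, and it ends at $e$ in exactly one of the words. ∎

**Lemma 4.** *Let $x$ and $y$ have length $n$, and let $|v|=m\ge2$. If $M_j(v,x)\ne M_j(v,y)$, then*

$$\operatorname{sep}(x,y)=O\big((m+(j+1)\log n)\log n\big).$$

Two elementary facts are used repeatedly.

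**Lemma 5.** *If $|v|=2g$ and $v$ has no period smaller than $g$, then distinct elements of $E_v(x)$ differ by at least $g$.*

*Proof.* Two occurrences at distance $\pi<g$ overlap, and give $v$ the period $\pi$. ∎

**Lemma 6.** *For integers $Z\ne0$ and $m\ge1$, there is a prime $p>m$ with $p\nmid Z$ and $p=O(m+\log|Z|)$.*

*Proof.* By Chebyshev's estimates, the product of the primes in $(m,U]$ exceeds $|Z|$ for some $U=O(m+\log|Z|)$. Hence not all of them divide $Z$. ∎

We now deduce the first two theorems.

*Proof of Theorem 2.* Let $F$ be as in Lemma 2, with $F(0)=0$. Equality of the moments of order zero gives $F(n)=0$. For $0\le j\le7d$, let $P_j$ be a polynomial of degree $j+1$ with $P_j(t+1)-P_j(t)=t^j$. The assumed equalities and summation by parts give

$$0=\sum_{t\in E_v(x)}P_j(t)-\sum_{t\in E_v(y)}P_j(t)=\sum_{t=1}^n\big(F(t)-F(t-1)\big)P_j(t)=-\sum_{t=1}^nF(t)\,t^j .$$

By Lemmas 1 and 2, $F=0$. Therefore $E_v(x)=E_v(y)$. ∎

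*Proof of Theorem 1.* If $|x|\ne|y|$, count the letters modulo a prime that does not divide $|x|-|y|$. By Lemma 6 this takes $O(\log n)$ states. We may therefore assume that $|x|=|y|=n$.

Let $e$ be the first position at which the words differ. If $e<4w$, a DFA with $e+2$ states moves to position $e$ and tests the letter there. Otherwise, Lemma 3 with $g=2w$ gives a word $v$ of length $4w$, with no period smaller than $2w$, such that $E_v(x)\ne E_v(y)$. By Theorem 2, some moment of order $j\le7d+1$ differs. Lemma 4 completes the proof. ∎

Lemma 2 is proved in Section III, Lemma 4 in Section IV, and Theorem 3 in Section V. Section VI explains how to find the automaton.

## III. Proof of Lemma 2

Call an occurrence of $v$, in either word, *inner* if it lies inside one of the factors $u_i$ of (3), and *outer* otherwise. Write $F=F_{\rm in}+F_{\rm out}$ for the corresponding contributions. By Lemma 5, the end positions in each word are at least $2w$ apart.

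**Outer occurrences.** Let $e_i=|u_0\alpha_1\cdots u_{i-1}|$, so that $\alpha_i$ occupies the positions $e_i+1,\ldots,e_i+|\alpha_i|$ of $x$. Suppose that an occurrence ends at $t$, and that for every $i$ either $t\le e_i$ or $t-4w+1>e_i+|\alpha_i|$. Then it lies entirely before or entirely after each $\alpha_i$, so it is inner. Consequently, an outer occurrence satisfies

$$e_i+1\le t\le e_i+|\alpha_i|+4w-1$$

for some $i$. This range contains fewer than $5w$ integers, and hence at most three end positions. Thus $x$ has at most $3d$ outer occurrences, and the same holds for $y$. It follows that $F_{\rm out}$ changes its value at most $6d$ times.

**Inner occurrences.** Set $s_0=0$. The occurrence inside $u_i$ that ends at $a$ in $x$ corresponds to the one that ends at $a+s_i$ in $y$. This is a bijection between the inner occurrences of the two words. The pair contributes $\operatorname{sgn}(s_i)$ to $F_{\rm in}(t)$ when $t$ lies in

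$$I_a\triangleq\big[\min(a,a+s_i),\ \max(a,a+s_i)\big),$$

and contributes zero otherwise.

Since $|s_i|\le w$, we have $I_a\subseteq[a-w,a+w)$. The positions $a$ are at least $2w$ apart, so the nonempty intervals $I_a$ are disjoint and appear in the same order as the positions $a$. In particular, those belonging to $u_i$ precede those belonging to $u_{i+1}$. Hence $[n]$ splits into at most $d+1$ intervals, on each of which $F_{\rm in}$ takes values in $\{0,\operatorname{sgn}(s_i)\}$ for a single $i$.

**The sum.** Cut these intervals further at the points where $F_{\rm out}$ changes. This leaves at most $7d+1$ intervals. On each of them, the values of $F$ lie in a set of two consecutive integers. Such a set cannot contain both a positive and a negative number, so $F$ has at most $7d$ sign changes. ∎

## IV. Proof of Lemma 4

Let $Z=M_j(v,x)-M_j(v,y)$, so that $0<|Z|\le n^{j+1}$. By Lemma 6 there is a prime $p>m$ with $p\nmid Z$ and $p=O(m+(j+1)\log n)$. For $0\le r<p$, let $c_r(x)$ be the number of elements of $E_v(x)$ that are congruent to $r$ modulo $p$. With the convention $0^0=1$,

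$$Z\equiv\sum_{r=0}^{p-1}r^j\big(c_r(x)-c_r(y)\big)\pmod p .$$

Hence $c_r(x)\ne c_r(y)$ for some $r$. The difference is at most $n$ in absolute value, so some prime $\ell=O(\log n)$ does not divide it.

It remains to compute $c_r\bmod\ell$. The automaton stores the current position modulo $p$, a flag $f\in\{0,1\}$, and a counter $c\in\mathbb Z_\ell$, all initially zero. When it reads the letter $\sigma$ at position $t$, let $i\in[p]$ satisfy $i\equiv t-r+m\pmod p$. It applies the following rules in order.

1. If $i=1$, set $f=1$.
2. If $i\le m$ and $\sigma\ne v_i$, set $f=0$.
3. If $i=m$, add $f$ to $c$.

Since $p>m$, the windows of length $m$ that end at positions congruent to $r$ are disjoint. The letters of each such window are read with $i=1,\ldots,m$, so the counter increases exactly when the window equals $v$. A window that is cut off by the beginning of the word is not counted, because $f$ starts at zero.

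The final value of the counter is therefore $c_r\bmod\ell$. Accepting when it equals $c_r(x)\bmod\ell$ separates $x$ from $y$ with $2p\ell$ states. ∎

## V. Proof of Theorem 3

Let $g=w+1$. As in the proof of Theorem 1, we may assume that $|x|=|y|$ and that the first difference is at a position $e\ge2g$. Take $v$ from Lemma 3, and write

$$E_v(x)=\{a_1<\cdots<a_N\},\qquad E_v(y)=\{b_1<\cdots<b_{N'}\},$$

with $a_0=b_0=0$. These sets differ, so the sequences of gaps $(a_h-a_{h-1})_h$ and $(b_h-b_{h-1})_h$ differ, either in length or in some entry. By Lemma 6 they remain distinct modulo some prime $q=O(\log n)$. Let $\xi\ne\eta$ be the resulting words over $\mathbb Z_q$. We show that their edit distance is $O(d)$.

The word $v$ has no period of at most $w$, so it does not occur inside any $\alpha_i$ or $\beta_i$. Every outer occurrence therefore contains letters on both sides of one of the $2d$ cuts in (3). The occurrences that cross a given cut end in a range of $2g-1$ consecutive integers, so by Lemma 5 there are at most two of them. Thus each word has at most $4d$ outer occurrences.

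Call an occurrence *regular* if it lies inside some $u_i$ and is not the first occurrence inside that $u_i$. The occurrence that precedes a regular one lies inside the same $u_i$, so the gap between them is determined by $u_i$ alone. Hence the regular occurrences contribute the same subsequence to $\xi$ and to $\eta$. Each word has at most $4d+(d+1)$ other occurrences, and so $\xi$ and $\eta$ are at edit distance at most $10d+2$.

By Theorem 1, some DFA $\mathcal A$ over $\mathbb Z_q$ with $O(d\log^2n)$ states separates $\xi$ from $\eta$. We run three automata together:

- the standard matcher for $v$, with $2g+1$ states;
- a counter modulo $q$ of the letters read since the previous occurrence ended, or since the start;
- $\mathcal A$, which is given the value of the counter whenever an occurrence ends.

The product feeds $\xi$ to $\mathcal A$ on input $x$, and $\eta$ on input $y$. It therefore separates the two words, with $O(w\cdot\log n\cdot d\log^2n)$ states. ∎

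## VI. Finding the Automaton

The factorization (3) and the moments appear only in the analysis. For words of equal length, the automaton of Theorem 1 can be found from $x$, $y$ and $w$ alone.

**Algorithm 1.**

1. Find the first differing position $e$. If $e<4w$, return the DFA that tests this position.
2. Among the two factors of length $4w$ that end at $e$, choose one, $v$, with no period smaller than $2w$.
3. Compute $E_v(x)$ and $E_v(y)$.
4. Try the primes $p>4w$ in increasing order, until $c_r(x)\ne c_r(y)$ for some $r$.
5. Let $\ell$ be the least prime that does not divide $c_r(x)-c_r(y)$. Return the DFA of Section IV.

By Theorem 2 and the proof of Lemma 4, Step 4 stops at a prime $p=O(w+d\log n)$. It also stops as soon as $p>n$, since the two sets differ. The running time is therefore polynomial in $n$.

**Example 1.** Let $x=0^3\,1\,0^8\,1\,0$ and $y=0^4\,1\,0^6\,1\,0^2$, which are $(4,1)$-close. Here $e=4$ and $v=0001$, with $E_v(x)=\{4,13\}$ and $E_v(y)=\{5,12\}$. The function $F$ equals $1$ at $t=4$, equals $-1$ at $t=12$, and vanishes elsewhere. The moments of orders $0$ and $1$ agree, and those of order $2$ differ by $16$. Algorithm 1 finds $p=5$, and may take $r=4$ and $\ell=2$.

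## Appendix

A *counting test* with parameters $(v,p,r,\ell)$, where $1\le|v|\le p$ and $\ell\ge2$, computes $c_r\bmod\ell$ as in Section IV. Neither modulus has to be prime, and (2) is the case $v=1$, $\ell=2$. The next result shows that $p\ell=\Omega(\log^2n)$ can be necessary at edit distance 2. It concerns counting tests only, and is not a lower bound for arbitrary automata.

**Proposition 1.** *For every integer $K\ge2$, there are distinct binary words of the same length $e^{O(\sqrt K)}$, at edit distance at most 2, on which all counting tests with $p\ell\le K$ agree.*

*Proof.* We use the following bound of van Emde Boas and Kruyswijk, in the form of [11, Theorem 1.1]. In a finite abelian group $G$ of exponent $M\ge2$, every sequence of at least $M(1+\ln|G|)$ elements has a nonempty subsequence with sum zero.

Let $Q=\lceil\sqrt K\rceil$, $M=\operatorname{lcm}(1,\ldots,Q)=e^{O(\sqrt K)}$, and $b=KM+1$. The additive group

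$$G=\bigoplus_{p\le K}\mathbb Z_M[z]/(z^p-1)$$

has exponent $M$, and $\ln|G|\le K^2\ln M$. Hence there is a nonempty set $J\subseteq\{0,\ldots,\lceil M(1+K^2\ln M)\rceil\}$ such that $\sum_{j\in J}z^{bMj}$ vanishes in every summand of $G$. Let

$$S=\{b(i+Mj):0\le i<M,\ j\in J\},\qquad S(z)=\sum_{s\in S}z^s=\Big(\sum_{i=0}^{M-1}z^{bi}\Big)\Big(\sum_{j\in J}z^{bMj}\Big).$$

We claim that

$$(1-z)S(z)=0\quad\text{in }\mathbb Z_\ell[z]/(z^p-1)\quad\text{whenever }p\ell\le K.\tag{4}$$

**Case (a).** If $p\le Q$, then $p\mid M$ and $\gcd(b,p)=1$. The first factor of $S(z)$ is then a multiple of $1+z+\cdots+z^{p-1}$, which is annihilated by $1-z$.

**Case (b).** If $p>Q$, then $\ell<Q$ and so $\ell\mid M$. The second factor then vanishes by the choice of $J$.

Now let $n=\max S+2K=e^{O(\sqrt K)}$. Let $x,y\in\{0,1\}^n$ have their ones at the positions $K+S$ and $K+1+S$, respectively. Then $y$ is obtained from $x$ by inserting a zero at the front and deleting the last letter. In both words the ones are more than $K$ apart, and every window of length at most $K$ around a one lies inside the word.

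Fix $v$ of length $m\le K$, and put

$$D(z)=\sum_{t\in E_v(x)}z^t-\sum_{t\in E_v(y)}z^t .$$

- If $v$ has at least two ones, then $D=0$.
- If $v$ has a single one, at index $h$, then $D=z^{K+m-h}(1-z)S(z)$.
- If $v=0^m$, then $D=-z^K(1+z+\cdots+z^{m-1})(1-z)S(z)$.

In each case, (4) shows that $D$ vanishes in $\mathbb Z_\ell[z]/(z^p-1)$. Its coefficients in this ring are the differences $c_r(x)-c_r(y)\bmod\ell$, so every counting test with $p\ell\le K$ agrees on $x$ and $y$. ∎
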